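# Representations of 2-groups on 2-vector spaces, by evaluation at one object

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgueta classified the representations of an arbitrary weak 2-group on Kapranov–Voevodsky 2-vector spaces by quadruples $(n,\rho,\beta,c)$. We give a short, complete proof over any field. In the matrix model of a 2-vector space, every autoequivalence fixes the object $L=(1,\dots,1)$ exactly. The quadruple is the value of the representation at $L$, and the conditions on the quadruple are the axioms of a representation evaluated at $L$. The same evaluation gives Elgueta's description of the intertwiners and its two main consequences.

## 1. The theorem and its known proofs

Let $k$ be a field and $\mathbb G$ a weak 2-group. Put $G=\pi_0(\mathbb G)$ and $A=\pi_1(\mathbb G)$, with $A$ written additively. Let $\alpha\in Z^3(G,A)$ be a normalized classifying cocycle. No finiteness is assumed.

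The group $S_n$ acts on $k^n$ and on $U_n=(k^\times)^n$ by $(\sigma r)_i=r_{\sigma^{-1}(i)}$. A homomorphism $\rho:G\to S_n$ therefore makes $U_n$ a $G$-module, with coboundaries

$$
\partial x(g,h)=\frac{x(g)\cdot gx(h)}{x(gh)},\qquad
\partial c(g,h,l)=\frac{c(g,hl)\cdot gc(h,l)}{c(gh,l)\cdot c(g,h)}.
$$

A *quadruple* $(n,\rho,\beta,c)$ consists of an integer $n\ge0$, a homomorphism $\rho:G\to S_n$, a $G$-module map $\beta:A\to U_n$, and a function $c:G^2\to U_n$ with $\partial c=\beta\circ\alpha$. It is *normalized* if $c(1,g)=c(g,1)=1$ for all $g$. Two quadruples are *equivalent* if $n=n'$ and there are $\sigma\in S_n$ and $x:G\to U_n$ with

$$
\rho'=\sigma\rho\sigma^{-1},\qquad \beta'=\sigma\beta,\qquad c'=\sigma c\cdot\partial x, \tag{1}
$$

where $\partial x$ is formed using $\rho'$. If $c$ and $c'$ are normalized, then $x(1)=1$ automatically.

**Theorem 1** (Elgueta [E2], for $k=\mathbb C$). *The equivalence classes of representations of $\mathbb G$ on Kapranov–Voevodsky 2-vector spaces over $k$ are in bijection with the equivalence classes of normalized quadruples.*

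The zero representation corresponds to $n=0$. The further condition $[\beta\circ\alpha]=0$ listed in [E2] follows from $\partial c=\beta\circ\alpha$.

### Previous proofs

Elgueta's proof has four stages:

1. Compute the 2-group of autoequivalences of a 2-vector space and show that it splits.
2. Classify the morphisms between two arbitrary 2-groups.
3. Use these results to replace each representation by one in a normal form.
4. Compute all intertwiners between normal forms and identify the invertible ones.

The shortest arguments I know work with matrices of vector spaces. They replace each invertible matrix, up to isomorphism, by a permutation matrix, and then read off scalars entry by entry. For ordinary groups this is Osorno's streamlined proof [O, Proposition 1]; see also Ganter and Kapranov [GK]. The calculation is extended to 2-groups in [BBFP, §A.3.2], which sketches one direction, and in [BBG, §A.2.3]. Written in full, this route includes trivializing the one-dimensional entries, transporting the coherence data along the trivializations, and doing the same for equivalences of representations.

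There are also structural approaches. Rumynin and Wendland [RW] use equivariant Morita theory. Huang and Zhang [HZ] treat finite 2-groups using modules over a multi-fusion category.

### What is new

The results are Elgueta's; the contribution is the proof. It rests on one observation. Autoequivalences move the simple objects, but in a skeletal model they all fix the *sum* $L$ of the simple objects. So the component at $L$ of every coherence isomorphism already lies in the single abelian group $\operatorname{Aut}(L)=U_n$.

This removes the reduction to permutation form that the direct proofs above share. The quadruple is read from the representation as given, with no choices, no transport of structure and no matrix indices. Evaluation at $L$ is bijective on natural isomorphisms, so each calculation proves both directions at once. The proof does not use the classification of morphisms of 2-groups, the Postnikov class of the autoequivalence 2-group, or noninvertible intertwiners. All of it is in §3.

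I have not seen the theorem proved this way, but the ingredients are standard. The skeletal model is from [E1]. Part (a) of the lemma below is the familiar fact, used in the Eilenberg–Watts theorem, that natural transformations are determined on a generator. Reading coherence axioms as cochain equations goes back at least to Sinh [S].

## 2. Definitions

**2-vector spaces.** Let $\mathcal V_n$ be the skeletal category whose objects are the tuples $d\in\mathbb N^n$. A morphism $d\to d'$ is a tuple of matrices over $k$ of sizes $d'_i\times d_i$. We use the 2-category of the $\mathcal V_n$, $k$-linear functors and natural transformations as our model of the 2-vector spaces of [KV]. This is Elgueta's own model: his $\mathbf{2Mat}$ is this 2-category written in coordinates [E1, §§2–3]. All functors between the $\mathcal V_n$ below are $k$-linear.

**The 2-group.** To say that $\alpha$ is a classifying cocycle means that $\mathbb G$ is monoidally equivalent to the following 2-group (see [S] or [BL, §8.3]). Its objects are the elements of $G$. Its morphisms are $a_g:g\to g$ for $a\in A$, composed by addition, with $a_g\otimes b_h=(a+gb)_{gh}$. Its associator is $\alpha(g,h,l)_{ghl}$ and its unit constraints are identities. Equivalent 2-groups have biequivalent 2-categories of representations, so, as in [E2], we take $\mathbb G$ to be this 2-group.

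Representations, intertwiners and 2-intertwiners are pseudofunctors, pseudonatural transformations and modifications. We spell them out, writing $J\theta$ and $\theta J$ for whiskering.

A **representation** $F$ on $\mathcal V_n$ consists of functors $F_g:\mathcal V_n\to\mathcal V_n$, homomorphisms $\lambda_g:A\to\operatorname{Aut}(F_g)$, and natural isomorphisms $\mu_{g,h}:F_gF_h\Rightarrow F_{gh}$ and $\epsilon:F_1\Rightarrow\mathrm{id}$. Here $\lambda_g(a)$ is the image of $a_g$. The axioms are

$$
\mu_{g,h}\circ\lambda_g(a)F_h\circ F_g\lambda_h(b)=\lambda_{gh}(a+gb)\circ\mu_{g,h}, \tag{R1}
$$

$$
\mu_{g,hl}\circ F_g\mu_{h,l}=\lambda_{ghl}(\alpha(g,h,l))\circ\mu_{gh,l}\circ\mu_{g,h}F_l, \tag{R2}
$$

$$
\mu_{1,g}=\epsilon F_g,\qquad \mu_{g,1}=F_g\epsilon. \tag{R3}
$$

Each $F_g$ is an equivalence, with quasi-inverse $F_{g^{-1}}$.

An **intertwiner** $(H,\phi):F\to F'$ consists of a functor $H:\mathcal V_n\to\mathcal V_{n'}$ and natural isomorphisms $\phi_g:F'_gH\Rightarrow HF_g$ such that

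$$
H\lambda_g(a)\circ\phi_g=\phi_g\circ\lambda'_g(a)H, \tag{I1}
$$

$$
\phi_{gh}\circ\mu'_{g,h}H=H\mu_{g,h}\circ\phi_gF_h\circ F'_g\phi_h, \tag{I2}
$$

$$
\epsilon'H=H\epsilon\circ\phi_1. \tag{I3}
$$

Intertwiners compose by $(K,\psi)(H,\phi)=(KH,\ K\phi_g\circ\psi_gH)$.

A **2-intertwiner** between parallel intertwiners $(H,\phi)$ and $(K,\psi)$ is a natural transformation $\tau:H\Rightarrow K$ with $\psi_g\circ F'_g\tau=\tau F_g\circ\phi_g$. Two representations are **equivalent** if there are intertwiners in both directions whose composites are isomorphic to the identities.

## 3. Proof of Theorem 1

Let $L=(1,\dots,1)\in\mathcal V_n$. Then $\operatorname{End}(L)=k^n$ and $\operatorname{Aut}(L)=U_n$.

**Lemma.** *Let $H,K:\mathcal V_n\to\mathcal V_{n'}$ be functors.*

*(a) The map $\theta\mapsto\theta_L$ is a bijection from natural transformations $H\Rightarrow K$ to morphisms $x:HL\to KL$ satisfying $xH(r)=K(r)x$ for all $r\in k^n$. Moreover, $\theta$ is invertible if and only if $\theta_L$ is.*

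*(b) If $H$ is an equivalence, then $n=n'$, $HL=L$, and $H$ acts on $\operatorname{End}(L)=k^n$ by a permutation $\sigma_H$.*

*Proof.* (a) For each object $V$, the standard basis columns and their transposes give finitely many morphisms $u_s:L\to V$ and $v_s:V\to L$ with $\sum_su_sv_s=1_V$. If $\theta_L=x$, naturality forces

$$
\theta_V=\sum_sK(u_s)\,x\,H(v_s).
$$

Conversely, given $x$, define $\theta$ by this formula. Then $\theta_L=x$. For $f:V\to V'$, each $v'_tfu_s$ lies in $\operatorname{End}(L)$, so

$$
K(f)\theta_V=\sum_{s,t}K(u'_t)K(v'_tfu_s)\,x\,H(v_s)
=\sum_{s,t}K(u'_t)\,x\,H(v'_tfu_s)H(v_s)=\theta_{V'}H(f).
$$

If $x$ is invertible, then $x^{-1}$ gives the inverse of $\theta$.

(b) We have $\operatorname{End}(d)=\prod_i\operatorname{Mat}_{d_i}(k)$. So $n$ is the largest dimension of a commutative endomorphism algebra in $\mathcal V_n$, and $L$ is the only object attaining it. Hence $n=n'$ and $HL=L$. An algebra automorphism of $k^n$ permutes its basis of primitive idempotents. ∎

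Since $k^n$ is commutative, the lemma gives the following principle.

> **(E)** Autoequivalences $H,K$ of $\mathcal V_n$ are isomorphic if and only if $\sigma_H=\sigma_K$. In that case $\theta\mapsto\theta_L$ is a bijection from the natural isomorphisms $H\Rightarrow K$ onto $U_n$.

For such isomorphisms and any autoequivalence $J$, the definitions and the equality $JL=L$ give

$$
(\theta'\circ\theta)_L=\theta'_L\theta_L,\qquad (J\theta)_L=\sigma_J(\theta_L),\qquad(\theta J)_L=\theta_L. \tag{2}
$$

Also $\sigma_{HK}=\sigma_H\sigma_K$. Let $P_\sigma$ be the functor that permutes the $n$ coordinates by $\sigma$, so that $\sigma_{P_\sigma}=\sigma$.

**Step 1. A representation gives a quadruple.** Put

$$
\rho(g)=\sigma_{F_g},\qquad\beta_g(a)=\lambda_g(a)_L,\qquad c(g,h)=(\mu_{g,h})_L,\qquad e=\epsilon_L.
$$

Each $\beta_g$ is a homomorphism. So is $\rho$, because $F_gF_h\cong F_{gh}$. By (E) and (2), the axioms (R1), (R2), (R3) are respectively *equivalent* to

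$$
\beta_g(a)\cdot g\beta_h(b)=\beta_{gh}(a+gb), \tag{r1}
$$

$$
c(g,hl)\cdot gc(h,l)=\beta_{ghl}(\alpha(g,h,l))\cdot c(gh,l)\cdot c(g,h), \tag{r2}
$$

$$
c(1,g)=e,\qquad c(g,1)=ge. \tag{r3}
$$

Taking $g=1$ and $b=0$ in (r1) shows that all the $\beta_h$ equal one map $\beta$. Then (r1) says that $\beta$ is equivariant, and (r2) says that $\partial c=\beta\circ\alpha$. So $q(F)=(n,\rho,\beta,c)$ is a quadruple.

The constant 1-cochain $e$ has coboundary $(g,h)\mapsto ge$. By (r3), dividing $c$ by this coboundary gives an equivalent normalized quadruple.

**Step 2. Every normalized quadruple occurs.** Given one, put $F_g=P_{\rho(g)}$. By (E), there are unique natural isomorphisms $\lambda_g(a)$, $\mu_{g,h}$ and $\epsilon$ whose values at $L$ are $\beta(a)$, $c(g,h)$ and $1$. By uniqueness, each $\lambda_g$ is a homomorphism. Equations (r1)–(r3) hold, so these data form a representation with the given quadruple.

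**Step 3. $F$ and $F'$ are equivalent if and only if $q(F)$ and $q(F')$ are.** Let $H:\mathcal V_n\to\mathcal V_{n'}$ be any equivalence. Then $n=n'$; put $\sigma=\sigma_H$. By (E), isomorphisms $\phi_g:F'_gH\Rightarrow HF_g$ exist for all $g$ exactly when $\rho'=\sigma\rho\sigma^{-1}$. Families of them then correspond to arbitrary functions $x:G\to U_n$, through $x(g)=(\phi_g)_L$. By (E) and (2), the axioms (I1), (I2), (I3) are equivalent to

$$
\begin{aligned}
\sigma\beta(a)&=\beta'(a),\\
x(gh)\cdot c'(g,h)&=\sigma c(g,h)\cdot x(g)\cdot\rho'(g)x(h),\\
c'(1,1)&=\sigma c(1,1)\cdot x(1).
\end{aligned}
$$

The third equation is the second at $g=h=1$. Thus $(H,\phi)$ is an intertwiner exactly when $(\sigma,x)$ satisfies (1).

If $F$ and $F'$ are equivalent, the functor underlying an equivalence between them is an equivalence of categories. Hence $q(F)$ and $q(F')$ are equivalent.

Conversely, suppose $(\sigma,x)$ satisfies (1), and put $y(g)=\sigma^{-1}(x(g)^{-1})$. Then $(\sigma^{-1},y)$ satisfies (1) with the two quadruples exchanged. We obtain intertwiners $F\to F'$ and $F'\to F$ with underlying functors $P_\sigma$ and $P_{\sigma^{-1}}$. Both composites have underlying functor $\mathrm{id}$. Their structure isomorphisms have values $\sigma^{-1}(x(g))\,y(g)=1$ and $\sigma(y(g))\,x(g)=1$ at $L$. By (E), both composites are identities.

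By Steps 1 and 3, $F\mapsto q(F)$ induces an injection from classes of representations to classes of normalized quadruples. By Step 2 it is surjective. ∎

## 4. Intertwiners

Theorem 1 is now proved. The same evaluation gives the other results announced in [E2].

Let $F$ and $F'$ have quadruples $q(F)=(n,\rho,\beta,c)$ and $q(F')=(n',\rho',\beta',c')$. Let $G$ act diagonally on $T=k^{n'}\otimes k^n$, and put $z(g,h)=c'(g,h)\otimes c(g,h)^{-1}$. A finite-dimensional $T$-module is the same as a vector bundle $M=\bigoplus M_{ji}$ on $\{1,\dots,n'\}\times\{1,\dots,n\}$.

**Theorem 2.** *The category $\operatorname{Hom}(F,F')$ is equivalent to the following one. An object is a finite-dimensional $T$-module $M$, with $M_{ji}=0$ unless $\beta'_j=\beta_i$, together with linear automorphisms $s_g$ such that*

$$
s_g(tm)=(gt)\,s_g(m)\quad(t\in T),\qquad s_gs_h=z(g,h)\,s_{gh}. \tag{3}
$$

*A morphism is a $T$-linear map commuting with all the $s_g$.*

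Splitting $M$ over the $G$-orbits and putting $m\cdot g=s_g^{-1}(m)$ gives Elgueta's formulation as a product of categories of projectively equivariant bundles.

*Proof.* Write $L'$ for $(1,\dots,1)\in\mathcal V_{n'}$. For a functor $H:\mathcal V_n\to\mathcal V_{n'}$, put

$$
M(H)=\operatorname{Hom}(L',HL),\qquad(r'\otimes r)m=H(r)\circ m\circ r'.
$$

The functor $\operatorname{Hom}(L',-)$ is an equivalence from $\mathcal V_{n'}$ to finite-dimensional $k^{n'}$-modules. Together with part (a) of the lemma, this shows that $H\mapsto M(H)$ is fully faithful. It is also essentially surjective: the functor whose $j$th component sends a tuple of matrices $(f_i)$ to $\bigoplus_i f_i^{\oplus d_{ji}}$ has $\dim M(H)_{ji}=d_{ji}$.

The map $m\mapsto F'_g(m)$ is a linear bijection $M(H)\to M(F'_gH)$, and $M(HF_g)=M(H)$ as vector spaces. Under these identifications, $T$-linearity of a map $M(F'_gH)\to M(HF_g)$ becomes the first condition in (3). So natural isomorphisms $\phi_g:F'_gH\Rightarrow HF_g$ correspond bijectively to linear automorphisms $s_g$ satisfying that condition, through

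$$
s_g(m)=(\phi_g)_L\circ F'_g(m).
$$

Evaluate (I1), (I2), (I3) at $L$, and precompose with $F'_g(m)$, $F'_gF'_h(m)$, $F'_1(m)$ respectively. As $m$ varies, these are all the morphisms from $L'$ to the relevant source, so no information is lost. By naturality of $\lambda'_g(a)$, $\mu'_{g,h}$ and $\epsilon'$, the axioms become

$$
\begin{aligned}
H(\beta(a))\circ s_g(m)&=s_g(m)\circ\beta'(a),\\
s_{gh}(m)\circ c'(g,h)&=H(c(g,h))\circ s_gs_h(m),\\
m\circ c'(1,1)&=H(c(1,1))\circ s_1(m).
\end{aligned}
$$

The first equation is the support condition on $M$. The second is the second condition in (3). The third follows from the second at $g=h=1$, since $s_1$ is invertible. In the same way, the axiom for a 2-intertwiner $\tau$ becomes $s_g(\tau_L\circ m)=\tau_L\circ s_g(m)$. ∎

To describe composition, take intertwiners $(H,\phi):F\to F'$ and $(K,\psi):F'\to F''$. For $p\in M(K)$ and $m\in M(H)$, put $p\bullet m=K(m)\circ p\in M(KH)$. Naturality of $\psi_g$ gives

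$$
\begin{aligned}
s_g(p\bullet m)&=K((\phi_g)_L)\circ(\psi_g)_{HL}\circ F''_gK(m)\circ F''_g(p)\\
&=K((\phi_g)_L)\circ KF'_g(m)\circ(\psi_g)_{L'}\circ F''_g(p)
=s_g(p)\bullet s_g(m).
\end{aligned}\tag{4}
$$

**Corollary 3.** *Let $n=n'=1$. If $\beta\ne\beta'$, then $\operatorname{Hom}(F,F')$ is terminal. If $\beta=\beta'$, it is equivalent to the category of finite-dimensional projective representations of $G$ with cocycle $c'/c$. Moreover, $\operatorname{End}(F)$ is monoidally equivalent to the category of finite-dimensional linear representations of $G$.*

*Proof.* Everything except monoidality is Theorem 2 with $T=k$. Let $F=F'$. A basis of $M(H)$ exhibits $HL$ as a direct sum of copies of $L$, and $K$ preserves direct sums. Hence $\bullet:M(K)\otimes M(H)\to M(KH)$ is an isomorphism. It is equivariant by (4).

It is natural in $H$ because $K$ is a functor. It is natural in $K$ because $\kappa_{HL}K(m)=\widetilde K(m)\kappa_L$ for every $\kappa:K\Rightarrow\widetilde K$. It is associative because, for $w\in M(J)$, both bracketings of $w\bullet p\bullet m$ equal $JK(m)\circ J(p)\circ w$. Its unit is the invariant vector $1_L\in M(\mathrm{id})=k$. ∎

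**Corollary 4.** *The category of finite $G$-sets is equivalent to a subcategory of the homotopy category of representations of $\mathbb G$, whose morphisms are isomorphism classes of intertwiners.*

*Proof.* Take a skeleton of the category of finite $G$-sets with objects of the form $(\{1,\dots,n\},\rho)$. Send such an object to the representation built in Step 2 from $(n,\rho,1,1)$.

For an equivariant map $f$, let $M_f$ have basis $(m_i)$, with $m_i$ in the fibre over $(f(i),i)$ and $s_g(m_i)=m_{gi}$. By Theorem 2, $M_f$ determines an isomorphism class of intertwiners. The identity map gives the class of the identity, since $M(\mathrm{id})=k^n$ has its primitive idempotents as such a basis.

Suppose $M(H)\cong M_f$ and $M(K)\cong M_{f'}$, with bases $(m_i)$ and $(p_j)$. Write $L_i$ for the simple summands of $L$, so that $M(H)_{ji}=\operatorname{Hom}(L'_j,HL_i)$. Then $m_i$ is an isomorphism $L'_{f(i)}\to HL_i$, and similarly for $p_j$. Hence $p_{f(i)}\bullet m_i$ is an isomorphism $L''_{f'f(i)}\to KHL_i$. These elements form a basis of $M(KH)$, and (4) shows that $M(KH)\cong M_{f'f}$ equivariantly.

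We have therefore defined a functor. It is faithful because the support of $M_f$ is the graph of $f$. By Theorem 1, it sends nonisomorphic $G$-sets to inequivalent representations. So it is an isomorphism from the skeleton onto a subcategory. ∎
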